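\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}

\title{Alternating Supports for Worms in Space: Exact Escape Lengths of
Cylinders and a Smaller Universal Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellman's lost-in-a-forest problem asks for the length $E(K)$ of a shortest
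arc that cannot be placed inside a convex body $K$. We determine it for the
circular cylinder $Z\subset\RR^n$ of diameter $D$ and height $H$:
\[
 E(Z)=\min\bigl\{\sqrt{D^2+H^2},\ \zeta D,\ \ell_nH\bigr\}.
\]
Here $\ell_n$ is the least length of an arc of width one in $\RR^n$, and
$\zeta=\ell_2=2.27829\ldots$ is Zalgaller's constant. For $n=3$ and
$H\ge0.276D$ the last term can be dropped, so the answer is explicit. We
also treat a family of boxes and find the circular cylinder of least volume
that holds every unit arc. For Moser's worm problem in space we prove
\[
 M_3\le\tfrac29\,M_2,
\]
where $M_n$ is the infimum of the volumes of convex covers for unit arcs in
$\RR^n$. The bound $M_3\le0.075803$ of H{\aa}stad, Linusson and
W\"astlund thereby drops to $\pi/54=0.05817\ldots$, and below $0.05475$ if
a recently announced planar cover is used.
\end{abstract}

\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.}
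52A40, 52A15, 52C17, 53A04.

\noindent\textbf{Keywords.}
Bellman's lost-in-a-forest problem, Moser's worm problem, universal cover,
space curve, width.

\tableofcontents

\section{Introduction}

Bellman asked in 1956 for the shortest path that is certain to lead out of a
forest of known shape, when the starting point and heading are unknown
\cite{Bellman,FinchWetzel}. Ten years later Moser asked for the smallest
set that holds a congruent copy of every arc of length one. Such an arc is
called a \emph{worm}, and such a set a \emph{cover}. Both questions make
sense in every dimension. We write $E(K)$ for the escape length of a convex
set $K$, and
\[
 M_n:=\inf\{\vol_n(K):K\subset\RR^n\text{ is a compact convex cover}\}.
\]

In the plane, upper bounds have come from a series of explicit covers.
Gerriets and Poole used a rhombus of area $1/(2\sqrt3)$
\cite{GerrietsPoole}. Panraksa and Wichiramala proved that the $30^\circ$
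sector of unit radius, of area $\pi/12$, is a cover
\cite{PanraksaWichiramala}. Keller has announced a computer-assisted bound
$M_2<0.24634$ \cite{Keller}. In space, the smallest cover that we know of
in the literature is the one built in 2001 by H{\aa}stad, Linusson and
W\"astlund, of volume about $0.075803$ \cite{HLW}.

Exact escape lengths are scarce beyond the plane. A diameter is a shortest
escape path from a cube \cite{SchaerWetzel} and from a ball
\cite{TreebyWang}. For a slab of unit thickness in $\RR^n$ the escape
length is the least length $\ell_n$ of an arc of width one. Zalgaller found
$\zeta:=\ell_2=2.27829\ldots$, attained by a caliper-shaped arc
\cite{Zalgaller,AdhikariPitman}. Ghomi proved $\ell_3\ge3.7669$
\cite{Ghomi}, and Bartels, Choy, Wu and Li constructed an arc showing
$\ell_3<3.9052$ \cite{BCWL}.

The closest earlier work concerns closed curves. Wienholtz showed that a
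closed curve in space has two parallel support planes that it touches
alternately four times. By induction on the dimension he deduced that a
closed curve of length $L$ lies in a cylinder of diameter $L/\pi$; see the
account in \cite[Section 8]{Sullivan}. Ghomi extended the alternation
statement to arcs and used it to bound their width and inradius
\cite{Ghomi}. The alternation lemma, the splitting of length and the
induction used below are due to these authors.

In this paper we apply that induction to an arbitrary cover. It produces a
cover one dimension higher and multiplies a planar area by $2/9$. For
example, every unit arc in space fits in the $30^\circ$ wedge
\begin{equation}\label{eq:wedge}
 W=\{(r\cos\theta,r\sin\theta,z):r\ge0,\ 0\le\theta\le\pi/6,\
 r^2+36z^2\le1\}
\end{equation}
of an oblate spheroid, and $\vol W=\pi/54$. We then prove a product
principle, which reduces the escape problem for a prism to those for its
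base, the infinite prism and the slab. For rectangles this is the classical
rotation argument \cite{SchaerWetzel,FinchWetzel}. Together these steps give
\[
 E(Z)=\min\bigl\{\sqrt{D^2+H^2},\ \zeta D,\ \ell_nH\bigr\}
\]
for every circular cylinder $Z\subset\RR^n$ of diameter $D$ and height $H$.
For a long cylinder, every shortest escape path is planar.

There are two limits to these results. We improve the upper bound for $M_3$
but do not determine $M_3$. For very flat cylinders, our formula reduces the
problem exactly to the constant $\ell_n$, which we do not compute.

Section~\ref{sec:duality} fixes the definitions and records the elementary
tools. Section~\ref{sec:lifting} proves the alternation lemma and the
lifting step. Section~\ref{sec:prisms} treats infinite and finite prisms.
Section~\ref{sec:main} states and proves the Bellman and Moser theorems.
Section~\ref{sec:scope} lists the outside results on which each conclusion
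depends.

\section{Covers, escape paths and the splitting of length}\label{sec:duality}

\subsection{Definitions and scaling}

An \emph{arc} is a continuous rectifiable map $\gamma:[0,1]\to\RR^n$. It may
cross itself or be constant. We say that $\gamma$ \emph{fits} in a set if
its image under some isometry lies in that set. Each cover and each prism
constructed below in $\RR^n$, $n\ge3$, is symmetric in a hyperplane, so for
these sets orientation-preserving motions suffice.

\begin{definition}
Let $K\subset\RR^n$ be closed and convex with nonempty interior. An arc is
an \emph{escape path} for $K$ if it does not fit in $\interior K$. The
\emph{escape length} $E(K)$ is the infimum of the lengths of the escape
paths. The set $K$ is a \emph{cover} if every arc of length one fits in $K$.
\end{definition}

A segment of length $\diam K$ is an escape path for a convex body $K$, so
\begin{equation}\label{eq:diam}
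 E(K)\le\diam K.
\end{equation}
The following link between the two problems is standard
\cite{FinchWetzel}.

\begin{proposition}[Scaling]\label{prop:scaling}
A convex body $K$ is a cover if and only if $E(K)\ge1$. If $K$ is a closed
convex cover, bounded or not, and $0\in K$, then every arc of length at most
$s$ fits in $sK$.
\end{proposition}

\begin{proof}
An arc of length $0<L\le s$ fits in $LK$ by scaling, and $LK\subset sK$ by
convexity. A constant arc fits in $\{0\}\subset sK$. This proves the second
assertion.

For the first, take $0\in\interior K$. If $K$ is a cover, an arc of length
$L<1$ fits in $LK\subset\interior K$, so $E(K)\ge1$. Conversely, let
$E(K)\ge1$ and let $\gamma$ be a unit arc. Each $(1-1/j)\gamma$ fits in $K$.
Since $K$ is compact, a subsequence of the isometries converges, and the
limit places $\gamma$ in $K$.
\end{proof}

\subsection{Width constants}

For a unit vector $e$ put
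\[
 w_\gamma(e):=\max_t\,e\cdot\gamma(t)-\min_t\,e\cdot\gamma(t).
\]
The \emph{width} of $\gamma$ in $\RR^n$ is $w(\gamma):=\min_ew_\gamma(e)$,
and
\[
 \ell_n:=\inf\{\len\gamma:\gamma\subset\RR^n,\ w(\gamma)\ge1\}.
\]
Thus $\len\gamma\ge\ell_nw(\gamma)$, and a slab of thickness $H$ has escape
length $\ell_nH$. We use two published facts.

\begin{theorem}[Zalgaller \cite{Zalgaller}; see also
\cite{AdhikariPitman}]\label{thm:zalgaller}
The infimum $\zeta:=\ell_2$ is attained, and $\zeta=2.27829\ldots$
\end{theorem}

\begin{theorem}[Ghomi {\cite[Theorem 1.1 and Section 5]{Ghomi}}]
\label{thm:ghomi}
One has $3.7669\le\ell_3<5.1151$.
\end{theorem}

\subsection{Splitting of length}

Given a unit vector $e$, write $\gamma=p+ze$ with $p\perp e$ and
$z=e\cdot\gamma$. We call $p$ the \emph{projection along} $e$. Let $V$ be
the total variation of $z$, so that $V\ge w_\gamma(e)$.

\begin{lemma}[Wienholtz]\label{lem:split}
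$(\len p)^2+V^2\le(\len\gamma)^2$.
\end{lemma}

\begin{proof}
Let $a,b\ge0$ with $a^2+b^2=1$. On each interval of a partition,
Cauchy--Schwarz gives $|\Delta\gamma|\ge a|\Delta p|+b|\Delta z|$. Summing
and refining the partition yields $\len\gamma\ge a\len p+bV$. Now maximize
over $(a,b)$.
\end{proof}

\section{Alternating supports and the lifting step}\label{sec:lifting}

\subsection{Alternation}

The case $n\ge3$ of the next lemma is the theorem of Wienholtz as extended
to arcs by Ghomi \cite[Section 3]{Ghomi}. We include a short proof.

\begin{lemma}[Alternation]\label{lem:alternation}
Let $\gamma$ be an arc in $\RR^n$. There is a unit vector $e$ for which the
total variation $V$ of $e\cdot\gamma$ satisfies
\[
 V\ge2w_\gamma(e)\quad\text{if }n=2,\qquad
 V\ge3w_\gamma(e)\quad\text{if }n\ge3.
\]
If $n\ge3$ and $\gamma$ is closed, one can achieve $V\ge4w_\gamma(e)$.
\end{lemma}

\begin{proof}
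If some $w_\gamma(e)$ vanishes, take that $e$. Assume that none does. For a
given $e$, call a time \emph{low} if it minimizes $e\cdot\gamma$ and
\emph{high} if it maximizes $e\cdot\gamma$. No time is both. Define
\begin{align*}
 Y&:=\{e\in\SSS^{n-1}:\text{some low time precedes some high time}\},\\
 X&:=\{e\in\SSS^{n-1}:\text{some high time lies between two low times}\}.
\end{align*}
Both sets are closed. Indeed, along a convergent sequence of directions we
may pass to convergent low and high times. Their limits are again low and
high, and low and high limits cannot coincide.

Replacing $e$ by $-e$ interchanges low and high. Hence
\[
 Y\cup(-Y)=\SSS^{n-1},\qquad Y\cap(-Y)=X\cup(-X).
\]
For the second identity, list the maximal runs of low times and of high
times in order. These runs alternate. Both sides consist of the directions
having at least three runs.

The sphere is connected, so the closed nonempty sets $Y$ and $-Y$ meet.
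Thus $X\ne\varnothing$. Any $e\in X$ has $V\ge2w_\gamma(e)$, which settles
the case $n=2$.

Let $n\ge3$. The continuous map
\[
 F(e):=\bigl(\dist(e,Y)-\dist(e,-Y),\ \dist(e,X)-\dist(e,-X)\bigr)
\]
from $\SSS^{n-1}$ to $\RR^2$ is odd. By the Borsuk--Ulam theorem it has a
zero $e$. Since $e$ lies in $Y$ or in $-Y$, the first coordinate shows that
it lies in both. Hence $e\in X\cup(-X)$, and the second coordinate shows
that $e\in X\cap(-X)$.

Both patterns low--high--low and high--low--high therefore occur, so there
are at least four runs. We obtain times $t_0<t_1<t_2<t_3$ that are
alternately low and high, and hence $V\ge3w_\gamma(e)$. If $\gamma$ is
closed, the return from $t_3$ to $t_0$ contributes a fourth traversal.
\end{proof}

\subsection{Lifting a cover}

\begin{proposition}[Lifting step]\label{prop:lift}
Let $m\ge2$, and let $C\subset\RR^m$ be a closed convex cover, bounded or
not, with $0\in C$. Every unit arc in $\RR^{m+1}$ fits, for some
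$w\in[0,1/3]$, in the prism
\[
 \sqrt{1-9w^2}\;C\times[-w/2,w/2].
\]
\end{proposition}

\begin{proof}
Choose $e$ by Lemma~\ref{lem:alternation}, put $w=w_\gamma(e)$, and let $p$
be the projection along $e$. Lemma~\ref{lem:split} gives
$(\len p)^2+9w^2\le1$. So $w\le1/3$, and $p$ fits in $\sqrt{1-9w^2}\,C$ by
Proposition~\ref{prop:scaling}. Use this placement in the first $m$
coordinates, and center the range of $e\cdot\gamma$ at zero in the last.
\end{proof}

\begin{corollary}[Two quadric covers]\label{cor:quadrics}
For $n\ge2$, both of the following sets are covers in $\RR^n$:
\[
 A_n:=\Bigl\{4x_1^2+16x_2^2+36\sum_{i=3}^nx_i^2\le1\Bigr\},\qquad
 B_n:=\Bigl\{4\zeta^2x_2^2+36\sum_{i=3}^nx_i^2\le1\Bigr\}.
\]
\end{corollary}

\begin{proof}
Let $n=2$. The set $B_2$ is a strip of width $1/\zeta$, so it is a cover.
By Lemmas~\ref{lem:split} and~\ref{lem:alternation}, a unit arc fits in a
rectangle with sides $u,v$ such that $u^2+4v^2\le1$. When centered at the
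origin, this rectangle lies in $A_2$.

For the inductive step, suppose that $\{q\le1\}$ is a cover, where $q$ is a
nonnegative quadratic form. Every point $(p,z)$ of a prism in
Proposition~\ref{prop:lift} satisfies
\[
 q(p)+36z^2\le(1-9w^2)+9w^2=1.
\]
So $\{q(p)+36z^2\le1\}$ is a cover.
\end{proof}

\section{Escape from infinite and finite prisms}\label{sec:prisms}

\subsection{Infinite prisms}

\begin{proposition}\label{prop:pipe}
Let $n\ge3$ and let $C\subset\RR^{n-1}$ be a convex body.
\begin{enumerate}
\item Every planar arc whose width in its own plane is $\diam C$ is an
escape path for $C\times\RR$. Hence $E(C\times\RR)\le\zeta\diam C$.
\item Suppose that $C$ contains an ellipsoid with one axis of length $m$ and
all other axes of length $\zeta m/3$. Then
\[
 E(C)\ge m,\qquad E(C\times\RR)\ge\zeta m.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In any placement of the arc, some unit vector $v$ is parallel to its
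plane and perpendicular to the axis of the prism. The arc has width at least
$\diam C$ in the direction $v$. A compact subset of $\interior C\times\RR$
has strictly smaller width in that direction.

(2) The semi-axes of $mA_{n-1}$ are $m/2$, $m/4$ and, if $n>3$, $m/6$. Since
$\zeta/6>1/4$, the given ellipsoid contains a copy of $mA_{n-1}$. An arc of
length $L<m$ in $\RR^{n-1}$ fits in $LA_{n-1}\subset\interior(mA_{n-1})$.
Thus $E(C)\ge m$.

The cross-section of the cylinder $\zeta mB_n$ has one semi-axis $m/2$ and
all others $\zeta m/6$. It is congruent to the given ellipsoid. An arc of
length $L<\zeta m$ fits in $LB_n\subset\interior(\zeta mB_n)$. Thus
$E(C\times\RR)\ge\zeta m$.
\end{proof}

For circular cross-sections we can identify the extremal arcs. Let
$d(\gamma)$ be the infimum of the diameters of the infinite circular
cylinders in $\RR^n$ that contain $\gamma$. For $n=2$ this is the width.

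\begin{lemma}[Equality case]\label{lem:equality}
An arc of length $L>0$ in $\RR^n$, $n\ge2$, satisfies $d(\gamma)\le L/\zeta$.
Equality forces $\gamma$ to be planar, with width $L/\zeta$ in its plane.
\end{lemma}

\begin{proof}
The case $n=2$ is the definition of $\zeta$. For $n\ge3$, choose $e$, $w$
and $p$ as in the proof of Proposition~\ref{prop:lift}. Take the axis of a
cylinder containing $p$ in $e^\perp$, and translate it along $e$ to the
middle of the range of $e\cdot\gamma$. By Pythagoras and induction,
\[
 d(\gamma)^2\le d(p)^2+w^2\le\frac{L^2-9w^2}{\zeta^2}+w^2
 =\frac{L^2-(9-\zeta^2)w^2}{\zeta^2},
\]
where $d(p)$ is computed in $e^\perp$. Since $\zeta<3$, the inequality
follows. Equality forces $w=0$ and $d(p)=L/\zeta$. Then $\gamma$ is a
translate of $p$, and the inductive hypothesis applies.
\end{proof}

\subsection{The product principle}

An arc may fit in an infinite prism in one position and in a slab in
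another. The next lemma gives a condition under which one position serves
for both.

\begin{lemma}[Common direction]\label{lem:common}
Let $n\ge2$, let $C\subset\RR^{n-1}$ be a convex body, and let $H>0$. Suppose
that an arc $\gamma\subset\RR^n$ fits in $\interior C\times\RR$ and satisfies
\[
 w(\gamma)<H,\qquad(\len\gamma)^2<E(C)^2+H^2.
\]
Then $\gamma$ fits in $\interior(C\times[0,H])$.
\end{lemma}

\begin{proof}
Let $U$ be the set of unit vectors $e$ for which the projection along $e$
fits in $\interior C$. Let $U'$ be the set of those with $w_\gamma(e)<H$.
Both sets are nonempty by hypothesis, and $U'$ is open.

The set $U$ is open as well. If $e\in U$ and $e'$ is close to $e$, choose a
rotation $\rho$ close to the identity with $\rho e'=e$. The projection of
$\gamma$ along $e'$ is congruent to that of $\rho\gamma$ along $e$. The
latter is uniformly close to a compact set that fits in the open set
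$\interior C$.

If $e\notin U$, the projection along $e$ has length at least $E(C)$.
Lemma~\ref{lem:split} then gives
\[
 w_\gamma(e)^2\le(\len\gamma)^2-E(C)^2<H^2,
\]
so $e\in U'$. Thus $U$ and $U'$ are nonempty open sets covering the
connected sphere $\SSS^{n-1}$, and they must meet. Taking a common direction
as the axis gives the required placement.
\end{proof}

\begin{theorem}[Product principle]\label{thm:product}
For $n\ge2$, every convex body $C\subset\RR^{n-1}$ and every $H>0$,
\[
 E(C\times[0,H])\ge
 \min\bigl\{\sqrt{E(C)^2+H^2},\ E(C\times\RR),\ \ell_nH\bigr\}.
\]
Equality holds whenever $E(C)=\diam C$.
\end{theorem}

\begin{proof}
An arc shorter than all three quantities satisfies the hypotheses of
Lemma~\ref{lem:common}. This proves the inequality.

The prism lies in $C\times\RR$ and in a slab of thickness $H$. Its escape
length is therefore at most $E(C\times\RR)$ and at most $\ell_nH$. If
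$E(C)=\diam C$, the first quantity is the diameter of the prism, and
\eqref{eq:diam} applies.
\end{proof}

\section{Bellman and Moser theorems in space}\label{sec:main}

\subsection{Cylinders}

\begin{theorem}[Escape length of a cylinder]\label{thm:cylinder}
Let $n\ge3$. Let $C\subset\RR^{n-1}$ be a ball of diameter $D$. More
generally, let $C$ be a convex body of diameter $D$ containing an ellipsoid
with one axis of length $D$ and all others of length $\zeta D/3$. Then
$E(C\times\RR)=\zeta D$, and for every $H>0$,
\begin{equation}\label{eq:cylinder}
 E(C\times[0,H])=\min\bigl\{\sqrt{D^2+H^2},\ \zeta D,\ \ell_nH\bigr\}.
\end{equation}
If $C$ is a ball and $\zeta D$ is strictly smaller than the other two terms,
the shortest escape paths are exactly the shortest planar arcs of width $D$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:pipe} with $m=D$, together with \eqref{eq:diam}, gives
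$E(C)=D$ and $E(C\times\RR)=\zeta D$. Now Theorem~\ref{thm:product} gives
\eqref{eq:cylinder}.

For the last assertion, let $\gamma$ be an escape path of length $\zeta D$.
It satisfies both inequalities in Lemma~\ref{lem:common}. Hence it cannot fit
in $\interior C\times\RR$, which means that $d(\gamma)\ge D$. By
Lemma~\ref{lem:equality} it is planar, of width $D$. The converse is
Proposition~\ref{prop:pipe}(1).
\end{proof}

\begin{corollary}[Explicit form in three dimensions]\label{cor:explicit}
Let $Z\subset\RR^3$ be a circular cylinder of diameter $D$ and height
$H\ge0.276D$. The same conclusion holds if $Z$ is an elliptic cylinder of
height $H\ge0.276D$, with major axis $D$ and minor axis at least $0.76D$:
\[
 E(Z)=\begin{cases}
 \sqrt{D^2+H^2},&H\le\sqrt{\zeta^2-1}\,D,\\
 \zeta D,&H\ge\sqrt{\zeta^2-1}\,D.
 \end{cases}
\]
Here $\sqrt{\zeta^2-1}=2.047\ldots$ A diagonal is optimal in the first case,
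and Zalgaller's planar caliper is optimal in the second.
\end{corollary}

\begin{proof}
We have $\zeta/3<0.76$, so Theorem~\ref{thm:cylinder} applies. By
Theorem~\ref{thm:ghomi},
\[
 (\ell_3^2-1)H^2\ge13.18\cdot0.276^2D^2>D^2.
\]
Thus $\ell_3H>\sqrt{D^2+H^2}$, and the last term of \eqref{eq:cylinder} can
be dropped.
\end{proof}

\begin{remark}
Some roundness of the base is needed for the caliper to be optimal. An
infinite elliptic cylinder with minor axis $b$ lies in a slab of thickness
$b$, so its escape length is at most $\ell_3b$. This is less than $\zeta D$
when $b<(\zeta/\ell_3)D$.
\end{remark}

\begin{corollary}[Smallest cylindrical cover]\label{cor:least}
A circular cylinder in $\RR^3$ of diameter $D$ and height $H$ is a cover if
and only if
\[
 D^2+H^2\ge1,\qquad D\ge1/\zeta,\qquad H\ge1/\ell_3.
\]
The unique one of least volume has $D=1/\zeta=0.4389\ldots$ and
$H=\sqrt{1-\zeta^{-2}}=0.8985\ldots$ Its volume is
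\[
 \frac{\pi\sqrt{\zeta^2-1}}{4\zeta^3}=0.1359\ldots
\]
\end{corollary}

\begin{proof}
The criterion follows from Proposition~\ref{prop:scaling} and
Theorem~\ref{thm:cylinder}. Put
\[
 h=1/\ell_3,\qquad D_1=\sqrt{1-h^2},\qquad f(D)=D^2\sqrt{1-D^2}.
\]
Theorem~\ref{thm:ghomi} gives $0.195<h<0.266$. Hence
\[
 f(D_1)=h-h^3>0.187>f(1/\zeta)=0.1731\ldots
\]
If $D\ge D_1$, then $D^2H\ge D_1^2h=f(D_1)$. If $1/\zeta\le D\le D_1$, then
$D^2H\ge f(D)$. The function $f$ first increases strictly and then decreases
strictly. Its minimum on $[1/\zeta,D_1]$ is therefore attained only at
$1/\zeta$. The stated cylinder attains this value and meets all three
conditions.
\end{proof}

\subsection{Boxes}

\begin{corollary}\label{cor:box}
Let $Q\subset\RR^3$ be a box with sides $a\le b\le c$, where
$c\le\sqrt{\zeta^2-1}\,b$. Then
\[
 E(Q)=\min\bigl\{\sqrt{a^2+b^2+c^2},\ \ell_3a\bigr\}.
\]
\end{corollary}

\begin{proof}
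Let $C$ be the $b\times c$ rectangle. Theorem~\ref{thm:product} with $n=2$
recovers the known formula $E(C)=\min\{\sqrt{b^2+c^2},\zeta b\}$. Under our
hypothesis this equals $\diam C$.

Put $m=\min\{c,3b/\zeta\}$. The rectangle contains an ellipse with axes $m$
and $\zeta m/3$. So Proposition~\ref{prop:pipe} gives
$E(C\times\RR)\ge\min\{\zeta c,3b\}$. This exceeds the diagonal of $Q$,
because
\[
 a^2+b^2+c^2\le3c^2<\zeta^2c^2,\qquad
 a^2+b^2+c^2\le(1+\zeta^2)b^2<9b^2.
\]
Apply Theorem~\ref{thm:product} with $n=3$ and $H=a$.
\end{proof}

\subsection{The universal cover}

\begin{theorem}[Moser's problem in space]\label{thm:moser}
Let $C\subset\RR^2$ be a compact convex cover with $0\in C$. Then
\[
 \widehat C:=\bigl\{(p,z):|z|\le1/6,\ p\in\sqrt{1-36z^2}\;C\bigr\}
\]
is a compact convex cover in $\RR^3$, of volume $\frac29\area(C)$. Moreover,
\begin{equation}\label{eq:twosided}
 \frac1{6\zeta\ell_3}\le M_3\le\frac29\,M_2.
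\end{equation}
\end{theorem}

\begin{proof}
Put $s(z)=\sqrt{1-36z^2}$. The set $\widehat C$ is compact. Let
$z=(1-t)z_0+tz_1$ with $0\le t\le1$. Since $s$ is concave, $C$ is convex and
$0\in C$,
\[
 (1-t)s(z_0)C+t\,s(z_1)C=\bigl((1-t)s(z_0)+t\,s(z_1)\bigr)C\subset s(z)C.
\]
Hence $\widehat C$ is convex.

If $|z|\le w/2$, then $s(z)\ge\sqrt{1-9w^2}$. So $\widehat C$ contains every
prism of Proposition~\ref{prop:lift} and is a cover. Its volume is
\[
 \area(C)\int_{-1/6}^{1/6}(1-36z^2)\,dz=\frac29\area(C).
\]
This proves the upper bound in \eqref{eq:twosided}.

For the lower bound, let $K\subset\RR^3$ be a compact convex cover. Its
diameter is at least $1$. Let $P$ be its orthogonal projection along a
diameter. The Steiner symmetral of $K$ in that direction contains a double
cone with base $P$ and total height $\diam K$. Hence
\[
 \vol K\ge\tfrac13\area(P).
\]
The same argument in the plane gives
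$\area(P)\ge\frac12\diam(P)\,w(P)$, where $w$ denotes minimal width.

The body $K$ contains unit arcs of width arbitrarily close to $1/\ell_3$.
So $w(P)\ge w(K)\ge1/\ell_3$. It also contains a planar arc of width
$1/\zeta$ in its own plane. That plane contains a direction perpendicular to
the chosen diameter, so $\diam P\ge1/\zeta$. Multiplying these estimates
gives $\vol K\ge1/(6\zeta\ell_3)$.
\end{proof}

\begin{corollary}\label{cor:numbers}
The wedge $W$ of \eqref{eq:wedge} is a cover. Consequently
\[
 M_3\le\frac\pi{54}=0.05817\ldots
\]
With the bounds $M_2<0.24634$ of \cite{Keller} and $\ell_3<3.9052$ of
\cite{BCWL},
\[
 0.0187<M_3<0.05475.
\]
\end{corollary}

\begin{proof}
Panraksa and Wichiramala proved that the $30^\circ$ sector $C$ of unit
radius is a planar cover \cite{PanraksaWichiramala}. With its apex at the
origin, $\widehat C=W$, and $\frac29\cdot\frac\pi{12}=\frac\pi{54}$. The
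remaining bounds follow from \eqref{eq:twosided}, since
$\frac29\cdot0.24634<0.05475$ and $6\cdot2.2783\cdot3.9052<53.4$.
\end{proof}

\begin{remark}[Closed worms]
Let $M_n^{\rm cl}$ be the analogue of $M_n$ for closed curves of length one.
A projection of a closed curve is closed, and Lemma~\ref{lem:alternation}
supplies four traversals in place of three. The proofs of
Proposition~\ref{prop:lift} and Theorem~\ref{thm:moser} then apply with
$\sqrt{1-16w^2}$ and $s(z)=\sqrt{1-64z^2}$. They give
$M_3^{\rm cl}\le\frac16M_2^{\rm cl}$. The bound $M_2^{\rm cl}<0.11213$ of
F\"uredi and Wetzel \cite{FurediWetzel} yields $M_3^{\rm cl}<0.0187$.
\end{remark}

\section{Dependence on earlier results, and conclusion}\label{sec:scope}

\subsection{Outside inputs}

Theorems~\ref{thm:product}, \ref{thm:cylinder} and~\ref{thm:moser} use only
the Borsuk--Ulam theorem, Steiner symmetrization and Zalgaller's planar
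theorem. Corollaries~\ref{cor:explicit} and~\ref{cor:least} also use Ghomi's
published bounds on $\ell_3$. The bound $\pi/54$ uses the published sector
theorem. The computer-assisted preprints \cite{Keller,BCWL} enter only in
the last display of Corollary~\ref{cor:numbers}. Even the rhombus of
Gerriets and Poole gives $M_3\le1/(9\sqrt3)=0.0641\ldots$, which is below
the bound of \cite{HLW}.

\subsection{Conclusion}

The escape length of a circular cylinder is the least of three numbers: its
diagonal, the escape length of a planar strip of the same diameter, and the
escape length of a slab of the same height. In three dimensions this solves
Bellman's problem explicitly for every circular cylinder with $H\ge0.276D$,
and it identifies the smallest cylindrical cover. The same lifting step
lowers the bound for Moser's problem in space from $0.075803$ to $\pi/54$,
and turns any future planar improvement into a spatial one. The value of
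$M_3$ remains open, as does the escape length of an infinite square prism.

\end{document}
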